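\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\title{Cancellation in sums of quadratic phases on $\mathbb{F}_2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cost{\operatorname{cost}}

\begin{document}

\begin{abstract}
A sum of a small number of characters cannot be concentrated on a small set. The quadratic uncertainty principle is the conjecture that something similar is true of quadratic phases: exponentially many should be needed to express the characteristic function of a point of $\F_2^n$. We do not settle the conjecture, but we make two advances. First, we improve the best known lower bound, due to Sinha and Lovitz, from $cn^2/\log n$ to $cn^2/\log\log n$, with a corresponding improvement to their bound for stabilizer extent in terms of stabilizer rank. Secondly, we prove a lower bound of $2^{cn/\lambda^2}$, for coefficients in any field of characteristic other than 2, when the quadratics can be covered by $\lambda$ balls of radius $0.99n$ in the rank metric.
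\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1_0$ be the function on $\F_2^n$ that equals 1 at the origin and 0 elsewhere. Up to a translation, this is the AND of $n$ bits. All its Fourier coefficients are non-zero, so to write it as a linear combination of characters one needs all $2^n$ of them. One can do better with \emph{quadratic phases}, that is, functions $(-1)^q$ where $q:\F_2^n\to\F_2$ is a polynomial of degree at most 2. Indeed, the condition $x_1=x_2=0$ is equivalent to the single equation $x_1+x_2+x_1x_2=0$, from which it follows that $2^{\lceil n/2\rceil}$ quadratic phases suffice. The following conjecture, known as the quadratic uncertainty principle \cite{FHH,W}, says that one cannot do very much better.

\begin{conjecture}\label{qup}
There is a constant $c>0$ such that if $1_0$ is a linear combination of $m$ quadratic phases on $\F_2^n$, then $m\geq 2^{cn}$.
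\end{conjecture}

The \emph{rank} of $q$ is the rank of the bilinear form $q(x+y)+q(x)+q(y)+q(0)$. Two phases whose difference has high rank are almost orthogonal, so the conjecture is easy if all the differences have high rank. It is also easy if they all have low rank. The trouble comes from long chains of phases, each close to the next, since along such a chain very large coefficients can cancel almost exactly.

Until recently the best lower bound was linear in $n$. (An argument of Lovett is given in \cite[Appendix A]{W}.) Progress has come from the study of \emph{stabilizer states}, a class of unit vectors that includes the normalized quadratic phases and that we define in \S\ref{codes}. The \emph{stabilizer extent} of a vector is the minimum of $(\sum|c_i|)^2$ over all ways of writing it as a combination $\sum c_i\psi_i$ of stabilizer states. Kalra and Sinha \cite{KS} showed that a unit vector in the span of $k$ stabilizer states has extent at most $2^{O(k\log k)}$. Dutt \cite{D} improved this to $2^{O(k)}$, and Sinha and Lovitz \cite{SL} to $2^{O(\sqrt{k\log k})}$. From an operator version of their theorem, Sinha and Lovitz deduced the bound $m\geq cn^2/\log n$ in Conjecture \ref{qup}, which is the best that we know of.

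Our first result strengthens these bounds. Call a norm on $\C^{\F_2^n}$ \emph{invariant} if it is preserved by translations and by multiplication by characters, and write $\|v\|$ for $(\sum_x|v(x)|^2)^{1/2}$. Logarithms are to base 2, and $c$ and $C$ are positive absolute constants.

\begin{theorem}\label{main}
Let $N$ be an invariant norm, let $\psi_1,\dots,\psi_k$ be stabilizer states, and let $v$ belong to their span. Then
\[N(v)\leq 2^{C\sqrt{k\log\log 4k}}\,\|v\|\max_iN(\psi_i).\]
\end{theorem}

\begin{corollary}\label{maincor}
A unit vector in the span of $k$ stabilizer states has extent at most $2^{2C\sqrt{k\log\log 4k}}$. A non-zero complex linear combination of $m$ quadratic phases has support of density at least $2^{-2C\sqrt{m\log\log 4m}}$. In particular, for $n\geq 4$, at least $cn^2/\log\log n$ quadratic phases are needed to express $1_0$.
\end{corollary}

The induction we use is that of Sinha and Lovitz. They collect the terms into clusters, and show that either the clusters are almost orthogonal or there is a large cluster that can be removed cheaply. Their logarithm arises because a cluster may interact with $k$ others, so that two clusters have to be merged as soon as their distance is below about $\log k$. We show that where there are many interactions one has a second cheap way of removing terms, and that elsewhere a separation of about $\log\log k$ is enough.

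Our second result gives an exponential bound for a class of decompositions in which arbitrarily complicated chains may occur.

\begin{theorem}\label{balls}
Let $\F$ be a field of characteristic other than 2, let $1\leq d\leq n$, and suppose that $1_0=\sum_{i=1}^mc_i(-1)^{q_i}$, where $c_i\in\F$ and the $q_i$ are quadratics on $\F_2^n$. Suppose that there are quadratics $p_1,\dots,p_\lambda$ such that for every $i$ some $q_i-p_a$ has rank at most $n-d$. Then $m\geq 2^{cd/\lambda^2}$.
\end{theorem}

For example, a decomposition with $2^{n^{o(1)}}$ terms must contain at least $n^{1/2-o(1)}$ quadratics whose differences all have rank greater than $0.99n$. For comparison, the obvious approach is to restrict to a subspace on which all the $p_a$ are affine. In general that subspace has dimension $O(n/\lambda)$, so this approach deals only with balls of radius $O(n/\lambda)$.

When $\F$ is finite, the analogue of Conjecture \ref{qup} is essentially the first open case of the constant degree hypothesis of Barrington, Straubing and Th\'erien \cite{BST}. That hypothesis is known under restrictions of other kinds, on the number or arrangement of the monomials \cite{G,GT} or on symmetry \cite{KW}.

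The proof of Theorem \ref{balls} uses a recent theorem of OpenAI \cite{O} about tensors whose factors are placed at points of the plane. Liu and Zhou \cite{LZ} used that theorem to show that certain explicit vectors are not combinations of subexponentially many stabilizer states, and we borrow from them the idea of comparing crossing diameters of a circle with shorter networks. Their result does not apply to $1_0$, which is itself a stabilizer state, so we shall need a different construction.

\section{Stabilizer codes and their basic properties}\label{codes}

Everything in this section is standard (see \cite{Got} or \cite{SL}), but the proofs are short enough to include.

A \emph{Pauli operator} is an operator on $\C^{\F_2^n}$ of the form
\[Qf(x)=\pm i^{a\cdot b}(-1)^{b\cdot x}f(x+a),\]
where $a,b\in\F_2^n$. Pauli operators are unitary and self-adjoint, and they preserve every invariant norm. Two of them commute or anticommute according to the value of the symplectic form $a\cdot b'+a'\cdot b$. Therefore a group of Pauli operators is commutative and has order at most $2^{n+1}$.

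If $S$ is such a group and $-I\notin S$, then its space $K$ of fixed vectors is called a \emph{code}. The orthogonal projection on to $K$ is $P_K=\E_{Q\in S}Q$, and on taking traces we find that $\dim K=2^n/|S|$. It follows that $S$ is the group of all Pauli operators that fix $K$ pointwise, and we denote it by $S(K)$. We write $\kappa(K)=\log\dim K$. A \emph{stabilizer state} is a unit vector that spans a code, and we shall sometimes identify it with that code. If $q$ is quadratic, then $2^{-n/2}(-1)^q$ is a stabilizer state, because $q(x+a)-q(x)$ is affine for every $a$.

Given codes $K$ and $L$, the smallest code that contains both is the code $K\vee L$ with group $S(K)\cap S(L)$. We shall use two measures of how far apart $K$ and $L$ are. The first is
\[\delta(L|K)=\kappa(K\vee L)-\kappa(K)=\log[S(K):S(K)\cap S(L)].\]
The second is the rank $\rho(K,L)$ of the commutator pairing between $S(K)$ and $S(L)$. Thus the elements of either group that commute with the whole of the other form a subgroup of index $2^{\rho(K,L)}$.

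\begin{lemma}\label{basic}
Let $K$, $K'$ and $L$ be codes.

(i) If $K\subset K'$, then $\delta(L|K')\leq\delta(L|K)$.

(ii) $\delta(L|K)\leq\kappa(L)+\rho(K,L)+1$.

(iii) $\|P_KP_L\|\leq 2^{-\rho(K,L)/2}$.

(iv) If $K$ and $K'$ both contain $L$, then $P_K$ and $P_{K'}$ commute, and $\kappa(K\vee K')\leq\kappa(K)+\kappa(K')$.
\end{lemma}

\begin{proof}
Part (i) holds because $S(K')$ is a subgroup of $S(K)$. For (ii), let $S'$ be the centralizer of $S(L)$ in $S(K)$. Then $S'S(L)$ is a group of Pauli operators, so
\[[S':S'\cap S(L)]\leq 2^{n+1}/|S(L)|=2^{\kappa(L)+1}.\]
For (iii), note that $P_KQP_K=0$ unless $Q$ commutes with $S(K)$. Averaging over $Q\in S(L)$ gives $\|P_KP_LP_K\|\leq 2^{-\rho(K,L)}$. In (iv), both $S(K)$ and $S(K')$ lie in the commutative group $S(L)$, and $\delta(K'|K)\leq\delta(K'|L)\leq\kappa(K')$ by (i).
\end{proof}

For each character $\sigma$ of $S(K)$, let $K_\sigma$ be the corresponding joint eigenspace. It is a code of the same dimension as $K$, with group $\{\sigma(Q)Q:Q\in S(K)\}$.

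\begin{lemma}\label{norms}
Let $N$ be an invariant norm and let $\psi$ be a stabilizer state.

(i) If $K$ is a code that contains $\psi$, and $u$ lies in a sum of at most $x$ of the spaces $K_\sigma$, then $N(u)\leq(x2^{\kappa(K)})^{1/2}\|u\|N(\psi)$.

(ii) If $Q$ is a Pauli operator, then $(I+Q)\psi$ is a multiple (possibly zero) of a stabilizer state $\psi'$ with $N(\psi')\leq\sqrt2N(\psi)$.
\end{lemma}

\begin{proof}
The images of $\psi$ under Pauli operators are joint eigenvectors of $S(\psi)$, and all $2^n$ characters of $S(\psi)$ occur. These images therefore contain an orthonormal basis, and each basis vector lies in some $K_\sigma$. Now (i) follows from the Cauchy-Schwarz inequality.

If $Q$ commutes with $S(\psi)$, then $Q\psi=\pm\psi$ and (ii) is trivial. Otherwise $Q\psi$ is orthogonal to $\psi$, and the unit vector $\psi'=(\psi+Q\psi)/\sqrt2$ is fixed by $Q$ and by the centralizer of $Q$ in $S(\psi)$. These generate a group of order $2^n$, so $\psi'$ is a stabilizer state.
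\end{proof}

\section{Removing the terms that lie close to a code}

Fix $n$ and an invariant norm $N$. Let $\Gamma(j)$ be the smallest constant such that $N(v)\leq\Gamma(j)\|v\|\max_iN(\psi_i)$ whenever $v$ is in the span of at most $j$ stabilizer states $\psi_i$, with $\Gamma(0)=0$. Our aim is a recursive bound for $\Gamma$. The first lemma is the device that Sinha and Lovitz \cite{SL} use to remove the terms that lie \emph{inside} a code.

\begin{lemma}\label{inside}
Let $K$ be a code. Let $u$ be a combination of stabilizer states $\psi_i$ with $N(\psi_i)\leq\mu$, of which at most $j$ lie outside $K$. Then $N(u-P_Ku)\leq 2\mu\Gamma(j)\|u-P_Ku\|$.
\end{lemma}

\begin{proof}
We have $u-P_Ku=\E_{Q\in S(K)}(u-Qu)$. The operator $I-Q$ annihilates the states in $K$, so Lemma \ref{norms} (ii) gives $N(u-Qu)\leq\sqrt2\mu\Gamma(j)\|u-Qu\|$. Since $\E_Q\|u-Qu\|^2=2\|u-P_Ku\|^2$, the result follows.
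\end{proof}

We shall also need to remove terms that are merely near $K$. It would be too expensive to enlarge $K$ until it contained them all. Instead, we cut the space into a few pieces, in each of which those terms lie inside a single code.

\begin{lemma}\label{near}
Let $\psi_1,\dots,\psi_j$ be stabilizer states with $N(\psi_i)\leq1$, and let $K$ be a code that contains at least one of them. Let $D\geq0$ be an integer, suppose that $\delta(\psi_i|K)\leq D$ for $b$ values of $i$, and set $x=1+b(2^D-1)$. Then every $v$ in the span of the $\psi_i$ satisfies
\[N(v)\leq\bigl((x2^{\kappa(K)})^{1/2}+4x^2\Gamma(j-b)\bigr)\|v\|.\]
\end{lemma}

\begin{proof}
Each of the $b$ states is fixed by a subgroup of $S(K)$ of index at most $2^D$, so it has a component in $K_\sigma$ only if $\sigma$ is trivial on that subgroup. Hence there is a set $X$ of at most $x$ characters such that all $b$ states lie in $\sum_{\sigma\in X}K_\sigma$. Write $v=v'+w$, where $v'$ is the projection of $v$ on to this sum. Lemma \ref{norms} (i) bounds $N(v')$ by the first term, so it remains to estimate $N(w)$.

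Let $s=\lceil2\log x\rceil$. Two distinct characters agree on $s$ independent random elements of $S(K)$ with probability $2^{-s}$. We can therefore choose $Q_1,\dots,Q_s\in S(K)$ such that the map $h(\sigma)=(\sigma(Q_1),\dots,\sigma(Q_s))$ is injective on $X$. For $\eta\in\{\pm1\}^s$, let $\Pi_\eta=\prod_l(I+\eta_lQ_l)/2$. These are orthogonal projections that sum to $I$. By Lemma \ref{norms} (ii), each $\Pi_\eta\psi_i$ is a multiple of a stabilizer state on which $N$ is at most $2^{s/2}$.

If $\eta\notin h(X)$, then $\Pi_\eta w=\Pi_\eta v$, and $\Pi_\eta$ annihilates the $b$ states. If $\eta=h(\sigma)$ with $\sigma\in X$, then $\Pi_\eta w=(I-P_{K_\sigma})\Pi_\eta v$, and $\Pi_\eta$ maps the $b$ states into $K_\sigma$, so Lemma \ref{inside} applies. In both cases,
\[N(\Pi_\eta w)\leq 2^{s/2+1}\Gamma(j-b)\|\Pi_\eta w\|.\]
Summing over $\eta$ gives $N(w)\leq2^{s+1}\Gamma(j-b)\|w\|$, and $2^{s+1}\leq4x^2$.
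\end{proof}

\section{Collecting the terms into clusters}

If there is no code to which Lemma \ref{near} can profitably be applied, then we would like to cover the states by small codes between which there is no serious cancellation. These codes do not have to be almost orthogonal: it is enough if the pairs that are not almost orthogonal have commuting projections. The proof is the familiar method of obtaining a spectral gap by squaring a sum of projections (compare \cite{Kn}).

\begin{lemma}\label{gap}
Let $P_1,\dots,P_t$ be orthogonal projections. Suppose that for each $a$, the sum of $\|P_aP_b\|$ over all $b$ such that $P_b$ does not commute with $P_a$ is at most $1/2$. Then every $v$ in the sum of their ranges can be written as $\sum_aP_au$ with $\|u\|\leq2\|v\|$.
\end{lemma}

\begin{proof}
Let $A=\sum_aP_a$. If $P_a$ and $P_b$ commute, then $\langle P_au,P_bu\rangle\geq0$. In any case, this inner product has modulus at most $\|P_aP_b\|(\|P_au\|^2+\|P_bu\|^2)/2$. Therefore
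\[\|Au\|^2\geq\frac12\sum_a\|P_au\|^2=\frac12\langle Au,u\rangle.\]
Thus every non-zero eigenvalue of $A$ is at least $1/2$. Since the range of $A$ is the sum of the ranges of the $P_a$, the lemma follows.
\end{proof}

For the rest of this section, let
\begin{equation}\label{parameters}
R=\lceil2\log 4k\rceil,\qquad M=R^3,\qquad r=\lceil2\log 8M\rceil,\qquad T=\lceil\sqrt{kr}\rceil,
\end{equation}
where $k$ is large enough that $r<R$ and $T\geq12R$. What matters about these choices is that $r=O(\log\log k)$ and that $2M2^{-r/2}+k2^{-R/2}\leq1/2$.

Before giving the next proof, let us describe it informally. A cluster will have a core, which is a code, together with some states that lie within distance $O(R)$ of the core but are not put into it. We allow ourselves to increase $\kappa$ for the core by $O(r)$ for each state that enters it, and by $O(1/R)$ for each state that lies near it. These are the rates at which the two uses of Lemma \ref{near}, with $D=0$ and with $D=O(R)$, will repay us. The work is to show that this allowance is enough to remove every obstruction to Lemma \ref{gap}.

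\begin{proposition}\label{clusters}
Given at most $k$ stabilizer states, one of the following statements holds.

(i) Some code $K$ with $\kappa(K)\leq3T$ contains at least $T/56r$ of the states.

(ii) Some code $K$ with $\kappa(K)\leq3T$ contains one of the states, and at least $TR/160$ of the states $\psi$ satisfy $\delta(\psi|K)\leq5R$.

(iii) The states are covered by at most $k$ codes $L$, each of which contains one of the states and has $\kappa(L)\leq T+4R$, such that the projections $P_L$ satisfy the hypothesis of Lemma \ref{gap}.
\end{proposition}

\begin{proof}
Call two codes \emph{close} if $\rho<R$ and \emph{adjacent} if $\rho<r$.

We first partition the states into \emph{cells}, identifying each cell $Y$ with the smallest code that contains it and writing $|Y|$ for its number of states. Call $Y$ \emph{small} if $|Y|<R/r$ and \emph{large} otherwise. Start with singletons, and merge pairs of adjacent small cells for as long as possible. By Lemma \ref{basic} (ii), every cell has $\kappa(Y)\leq r(|Y|-1)<2R$. The same lemma shows that if $Z$ is a small cell and $L$ is a code, then
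\begin{equation}\label{link}
\delta(Z|L)\leq2R\ \text{ if they are close},\qquad\delta(Z|L)\leq r|Z|<R\ \text{ if they are adjacent}.
\end{equation}
The cells will not change again.

A \emph{cluster} consists of a code $K$, called its \emph{core}, a non-empty set of \emph{inner} cells, which are contained in $K$, and a set of small \emph{outer} cells. Its \emph{branches} are $K$ and the codes $K\vee Y$, one for each outer cell $Y$. The \emph{depth} of $Y$ is $\delta(Y|K)$. We shall maintain the following two properties.
\begin{itemize}
\item Every outer cell has depth at most $4R$.
\item Every outer cell $Y$ is either a \emph{root}, in which case it has depth at most $2R$, or has a \emph{parent} $Y'$. The parent is an outer cell of the same cluster that became outer before $Y$ did, and $\delta(Y|K\vee Y')\leq r|Y|$.
\end{itemize}
By Lemma \ref{basic} (i), enlarging the core cannot increase a depth or destroy either property. Initially, each large cell is the core and only cell of a cluster. Cells that belong to no cluster are called \emph{free}. We now make the following moves for as long as we can, stopping at once if some core reaches $\kappa(K)\geq T$.

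\smallskip
\emph{Move 1.} If $Z$ is free and $\delta(Z|K)\leq2R$ for some core $K$, then add $Z$ to that cluster as a root.

\smallskip
\emph{Move 2.} If $Z$ is free and adjacent to a branch $K\vee Y$, then add $Z$ to that cluster with parent $Y$. By (\ref{link}) its depth is at most $5R$. If the depth exceeds $4R$, then let $Y_0,\dots,Y_t=Z$ be the sequence in which $Y_0$ is a root and each cell is the parent of the next. Join these cells to the core one at a time, in that order, and make them inner. Their remaining children now have depth less than $R$, and become roots.

Joining $Y_0$ increases $\kappa(K)$ by at most $2R$, and joining any later $Y_i$ increases it by at most $r|Y_i|$. The total increase is at least the depth of $Z$, which exceeds $4R$. Hence $r\sum_{i\geq1}|Y_i|>2R$, and the total increase is at most $2r$ times the number of states that have become inner.

\smallskip
\emph{Move 3.} Suppose that $L$ is a branch or a free cell and that it is close to $M$ other free cells. If $L$ is a branch, then make it the core of its cluster. If it is free, then start a new cluster with core and inner cell $L$. In either case, add the $M$ cells as roots, which we may do by (\ref{link}). This contributes at most $4R$ to $\kappa(K)$.

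\smallskip
\emph{Move 4.} Suppose that $Z$ is free, that $\delta(Z|K)>2R$, and that $Z$ is close to $K\vee Y$ for $M$ outer cells $Y$ of the cluster with core $K$. Replace $K$ by $K\vee Z$ and make $Z$ inner. For each of the $M$ cells we have the identity
\[\delta(Z|K)+\delta(Y|K\vee Z)=\delta(Y|K)+\delta(Z|K\vee Y),\]
in which the last term is at most $2R$. So $\kappa(K)$ increases by at most $6R$, and the depth of each of the $M$ cells strictly decreases.

\smallskip
\emph{Move 5.} If the cores of two clusters satisfy $\kappa(K\vee K')\leq\kappa(K)+\kappa(K')+12R$, then merge the clusters, with core $K\vee K'$.

\smallskip
The first four moves reduce the number of free cells, and the fifth reduces the number of clusters, so the process ends.

Suppose that it ends because some core has $\kappa(K)\geq T$. Then $\kappa(K)\leq2T+12R\leq3T$. Let the cluster have $b$ states, of which $a$ are in inner cells, and let us count the moves that went into building it. Move 3 was used at most $b/M$ times. The depth of a cell can decrease at most $4R$ times, so Move 4 was used at most $4Rb/M$ times. The cluster has at most $ar/R$ large cells, so Move 5 was used at most $ar/R+b/M$ times. The large cells and Move 2 together contribute at most $2ra+2R$ to $\kappa(K)$, where the $2R$ allows for our having stopped in the middle of Move 2. Therefore
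\[T\leq\kappa(K)\leq2ra+2R+\frac{4Rb}M+\frac{24R^2b}M+12R\Bigl(\frac{ar}R+\frac bM\Bigr)\leq14ra+\frac{40b}R+2R.\]
Since $2R\leq T/2$, either $a\geq T/56r$ or $b\geq TR/160$. All $b$ states satisfy $\delta(\psi|K)\leq5R$, so we have (i) or (ii).

Now suppose that the process ends because no move is possible. Take the family of all branches and all free cells. It has at most $k$ members, it covers the states, and each member contains a state and has $\kappa\leq T+4R$.

Branches of the same cluster have commuting projections, by Lemma \ref{basic} (iv). Branches of different clusters are not close, since otherwise Lemma \ref{basic} (ii) would give $\kappa(K\vee K')\leq\kappa(K)+\kappa(K')+9R$. A free cell $Z$ cannot be close to branches $L$ and $L'$ of different clusters, since Lemma \ref{basic} (iv) and (\ref{link}) would give
\[\kappa(K\vee K')\leq\kappa(L\vee Z)+\kappa(L'\vee Z)\leq\kappa(K)+\kappa(K')+12R.\]
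As Moves 1 and 4 are not available, $Z$ is therefore close to no core and to fewer than $M$ branches. As Move 2 is not available, it is adjacent to no branch, and by construction it is adjacent to no other free cell. Finally, as Move 3 is not available, every member of the family is close to fewer than $M$ other free cells.

Thus, among the members whose projections fail to commute with a given one, none is adjacent to it and at most $2M$ are close to it. By Lemma \ref{basic} (iii), the sum in Lemma \ref{gap} is at most $2M2^{-r/2}+k2^{-R/2}\leq1/2$. This proves (iii).
\end{proof}

\section{A tensor that detects several quadratics at once}\label{tensors}

We now turn to Theorem \ref{balls}. If $\lambda=1$, then one can argue as follows: after multiplication by $(-1)^{p_1}$, each term has at most $2^{n-d}$ non-zero Fourier coefficients, whereas $1_0$ has $2^n$. For larger $\lambda$, the difficulty is that different terms are sparse in different bases. We shall build a single tensor in which each of these bases corresponds to a different way of cutting the factors into two halves.

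Let $J$ be a finite subset of the plane. A \emph{tensor on} $J$ is an element of $\bigotimes_{z\in J}E_z$, where the $E_z$ are finite-dimensional vector spaces over $\F$. A \emph{restriction} of it is its image under a tensor product of linear maps, one at each point. Direct sums and tensor products of tensors on $J$ are formed point by point. The \emph{wire of capacity} $u$ between $y$ and $z$ is the tensor $\sum_{i=1}^{2^u}e_i\otimes e_i$, with its two factors at $y$ and $z$ and with one-dimensional spaces elsewhere.

The result we need comes from \cite[Theorem 1.1]{O}. It is stated for $\C$ as Theorem A of \cite{LZ}. For arbitrary fields, see also \cite[\S2.2]{Cuts}.

\begin{theorem}\label{planar}
Let $J$ be a finite subset of the plane, not contained in a line, and let $w$ be half the perimeter of its convex hull. There is a non-negative function $\phi$ of tensors on $J$ that does not increase under restriction, is additive on direct sums, is multiplicative on tensor products, and takes the value $2^{|y-z|/w}$ on the wire of capacity 1 between $y$ and $z$.
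\end{theorem}

Define $\cost(\Theta)=w\log\phi(\Theta)$. The cost of a product of wires is then the sum of their lengths weighted by their capacities, and a restriction of that product costs no more. Our set $J$ will lie in the unit disc, so $w\leq\pi$. Since a sum is a restriction of a direct sum,
\begin{equation}\label{subadd}
\cost(\Theta_1+\dots+\Theta_m)\leq\max_i\cost(\Theta_i)+\pi\log m.
\end{equation}

Assume that $\F$ is algebraically closed and not of characteristic 2. Let $\lambda\geq2$, and let $p_1,\dots,p_\lambda$ be quadratics that vanish at 0, with $p_\lambda=0$. Choose bilinear forms $B_a$ with $B_a(x,x)=p_a(x)$ and $B_\lambda=0$, and read their indices modulo $\lambda$. Then $\Omega_a(x,y)=B_a(x,y)+B_a(y,x)$ is the bilinear form associated with $p_a$. Let $\beta_l=B_l+B_{l-1}$.

Let $E$ be the space with basis $(e_x)_{x\in\F_2^n}$, and for $g\in\F_2^n$ define an operator $A_l(g)$ on $E$ by $A_l(g)e_x=(-1)^{\beta_l(g,x)}e_{x+g}$. Then
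\begin{equation}\label{cocycle}
A_l(s)A_l(g)=(-1)^{\beta_l(s,g)}A_l(s+g).
\end{equation}
Let $y_l$ be the point $e^{\pi il/\lambda}$ of the unit circle. We regard $A_l(g)$ as an element of $E\otimes E$, with its output factor at $y_l$ and its input factor at the opposite point $y_{l-\lambda}$. For $f:\F_2^n\to\F$, define
\[\Phi(f)=\sum_gf(g)\,A_1(g)\otimes\dots\otimes A_\lambda(g).\]

For each $a\in\{1,\dots,\lambda\}$ we shall be interested in the $\lambda$ consecutive points $y_{a-\lambda+j}$ with $1\leq j\leq\lambda$. Let $z_j$ be the point where the radius to the $j$th of them meets the chord from the first to the last. This chord has length $2\cos(\pi/2\lambda)\leq2-2/\lambda^2$, and
\[|z_j|=\frac{\sin(\pi/2\lambda)}{\sin((2j-1)\pi/2\lambda)}\leq\frac{\pi}{2\min\{j,\lambda+1-j\}}.\]
For $j<\lambda$, put $\theta_j=(|z_j|+|z_{j+1}|)/2$. These numbers do not depend on $a$, they are at most 1, and $\sum_j\theta_j\leq\pi(1+\ln\lambda)$. We take $J$ to consist of the origin, the points $y_l$, and the points $z_j$ for all $a$.

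The tensor $\Phi(1_0)$ is a product of wires of capacity $n$ along $\lambda$ diameters, so its cost is $2\lambda n$. The next lemma shows that if $f$ shares many symmetries with one of the phases $(-1)^{p_a}$, then we can save something by using the corresponding chord.

\begin{lemma}\label{chord}
Let $S\subset\F_2^n$ be a subspace of dimension $2t$, and suppose that
\[f(g+s)=\pm(-1)^{\Omega_a(s,g)}f(g)\]
for all $g\in\F_2^n$ and $s\in S$, where the sign depends only on $s$. For $1\leq j<\lambda$, let $\nu_j$ be the dimension of the radical of the restriction of $\Omega_a+\Omega_{a+j}$ to $S$. Then
\[\cost(\Phi(f))\leq2\lambda n-2t/\lambda^2+4\sum_{j<\lambda}\theta_j\nu_j.\]
\end{lemma}

\begin{proof}
Let $s\in S$. Multiply the $l$th operator in each term of $\Phi(f)$ by $A_l(s)$, on the left if $l\leq a$ and on the right if $l>a$. By (\ref{cocycle}), this replaces $g$ by $g+s$ and introduces a sign with exponent
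\[\sum_{l\leq a}\beta_l(s,g)+\sum_{l>a}\beta_l(g,s)=\Omega_a(s,g).\]
So $\Phi(f)$ is an eigenvector of this operation. The operation has the form $\tau_1(s)\otimes\dots\otimes\tau_\lambda(s)$, where $\tau_j(s)$ acts on the factor at $y_{a-\lambda+j}$. Each $\tau_j$ is a projective representation of $S$ with a $\pm1$-valued cocycle, and its commutator form is $\Omega_{a+j-1}+\Omega_{a+j}$. Hence $\tau_1\otimes\dots\otimes\tau_j$ has commutator form $\Omega_a+\Omega_{a+j}$.

For $j<\lambda$, the twisted group algebra of $S$ defined by the cocycle of $\tau_1\otimes\dots\otimes\tau_j$ is therefore a product of $2^{\nu_j}$ matrix algebras of size $2^{t-\nu_j/2}$. (This is the usual description of the representations of a finite Heisenberg group. Note that $\nu_j$ is even.) Let $U_j$ be the direct sum of its simple modules, which has dimension $2^{t+\nu_j/2}$, and let $U_0=\F$. The space $U_{j-1}\otimes E$, with $\tau_j$ acting on $E$, is a module for this algebra. Hence there is an equivariant embedding
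\[\iota_j:U_{j-1}\otimes E\to F_j\otimes U_j,\]
where $S$ acts trivially on $F_j$ and $\dim F_j=2^{-t+\nu_j/2}\dim(U_{j-1}\otimes E)$. That is,
\[\log\dim F_1=n-t+\nu_1/2,\qquad\log\dim F_j=n+(\nu_{j-1}+\nu_j)/2\quad(1<j<\lambda).\]

Apply $\iota_1,\dots,\iota_{\lambda-1}$ in turn to $\Phi(f)$. The result $\Theta$ is still a joint eigenvector, and $S$ now acts only on the factor $U_{\lambda-1}\otimes E$. Therefore
\[\Theta\in F_1\otimes\dots\otimes F_\lambda\otimes E^{\otimes\lambda},\]
where $F_\lambda$ is a joint eigenspace in $U_{\lambda-1}\otimes E$, and $E^{\otimes\lambda}$ stands for the factors at the other $\lambda$ points of the circle. The action of $S$ on $U_{\lambda-1}$ alone carries $F_\lambda$ to $2^{2t-\nu_{\lambda-1}}$ joint eigenspaces with distinct systems of eigenvalues. It follows that $\log\dim F_\lambda\leq n-t+3\nu_{\lambda-1}/2$.

We now reverse these steps using wires. Place $\Theta$ at the origin. Send each $F_j$ along a wire to $z_j$, and send the other $\lambda$ factors along their radii. At $z_\lambda$, apply the inclusion of $F_\lambda$ in $U_{\lambda-1}\otimes E$. For $j=\lambda-1,\dots,1$, send $U_j$ along a wire from $z_{j+1}$ to $z_j$ and apply a left inverse of $\iota_j$ there. Send the copy of $E$ produced at each $z_j$ along the rest of its radius. This exhibits $\Phi(f)$ as a restriction of a product of wires.

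If every $\nu_j$ is zero, then these wires cost $2\lambda n-2t+2t\cos(\pi/2\lambda)\leq2\lambda n-2t/\lambda^2$. In general, each $\nu_j$ adds at most
\[\nu_j\bigl(|z_j|+3|z_{j+1}|+|z_j-z_{j+1}|\bigr)/2\leq4\theta_j\nu_j.\qedhere\]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Gamma$ is non-decreasing, we may assume that $k$ is large. Take the parameters (\ref{parameters}) and let $\gamma=2240r/T$. We shall show by induction that
\[\Gamma(j)\leq2^{2T+1+\gamma j}\]
for $0\leq j\leq k$. This is enough, since $T$ and $\gamma k$ are both $O(\sqrt{k\log\log k})$.

Let $v$ be a unit vector in the span of $j$ stabilizer states. After rescaling $N$, which does not affect $\Gamma$, we may assume that the maximum of $N$ on these states is 1. Apply Proposition \ref{clusters}. In case (iii), Lemmas \ref{gap} and \ref{norms} (i) give
\[N(v)\leq2k\cdot2^{(T+4R)/2}\leq2^{2T}.\]
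In case (i), apply Lemma \ref{near} with $D=0$. Then $x=1$ and $\gamma b\geq40$. In case (ii), apply it with $D=5R$. Then $x\leq k2^{5R}\leq2^{6R}$ and $\gamma b\geq14rR$. In both cases $(x2^{\kappa(K)})^{1/2}\leq2^{2T}$ and $4x^22^{-\gamma b}\leq1/2$. So the inductive hypothesis gives
\[N(v)\leq2^{2T}+\tfrac12\cdot2^{2T+1+\gamma j}\leq2^{2T+1+\gamma j},\]
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The square root of the extent is an invariant norm that equals 1 on every stabilizer state, which gives the first statement. Now let $f$ be a non-zero combination of $m$ quadratic phases, with support of density $\alpha$. Taking $N$ to be the supremum norm, we find that
\[\|f\|_\infty\leq2^{C\sqrt{m\log\log4m}}\,2^{-n/2}\|f\|\leq2^{C\sqrt{m\log\log4m}}\,\alpha^{1/2}\|f\|_\infty.\]
This is the second statement, and the third is the case $\alpha=2^{-n}$.
\end{proof}

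To prove Theorem \ref{balls}, it remains to make the radicals in Lemma \ref{chord} small, which we do by perturbing the centres of the balls at random.

\begin{proof}[Proof of Theorem \ref{balls}]
We may take $\F$ to be algebraically closed. Clearly $m\geq2$, so we may assume that $d\geq4$. By discarding unused centres, and repeating one if necessary, we may also assume that $2\leq\lambda\leq m$. Let $t=\lfloor d/4\rfloor$ and put
\[p_a'=p_a+p_a(0)+\sum_{u=1}^t\alpha_{a,u}\alpha'_{a,u},\]
where all the $\alpha_{a,u}$ and $\alpha'_{a,u}$ are independent uniformly random linear forms. Write $\Omega_a$ for the bilinear form associated with $p_a'$.

Fix $i$, and fix an index $a$ such that $q_i-p_a$ has rank at most $n-d$. The radical of the bilinear form of $q_i-p_a$ meets the common kernel of the $2t$ forms $\alpha_{a,u},\alpha'_{a,u}$ in a space of dimension at least $2t$. Choose a $2t$-dimensional subspace $S_i$ of this space, in a way that depends on no other random forms. Then $f=(-1)^{q_i}$ satisfies $f(g+s)=\pm(-1)^{\Omega_a(s,g)}f(g)$ for all $s\in S_i$, with a sign that depends only on $s$. Let $\nu_{i,j}$ be the dimension of the radical of $\Omega_a+\Omega_{a+j}$ on $S_i$.

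Condition on the forms with index $a$. The variables $\nu_{i,1},\dots,\nu_{i,\lambda-1}$ are then independent. Let $s$ be a non-zero element of $S_i$. With probability $2^{-2t}$, all the forms with index $a+j$ vanish at $s$. Given any other set of values at $s$, the functional $\Omega_{a+j}(s,\cdot)$ on $S_i$ is uniformly distributed over $2^{2t-1}$ possibilities. Summing the probabilities that the elements of $S_i$ lie in the radical, we obtain
\[\E\,2^{\nu_{i,j}}\leq1+2^{2t}(2^{-2t}+2^{1-2t})=4.\]
Since $\theta_j\leq1$, independence and Jensen's inequality give $\E\,2^{\sum_j\theta_j\nu_{i,j}}\leq4^{\sum_j\theta_j}$. Summing over $i$, we see that there is a choice of the forms for which
\[\sum_j\theta_j\nu_{i,j}\leq\log m+2\pi(1+\ln\lambda)\]
for every $i$.

Now subtract $p_\lambda'$ from all the $q_i$ and all the $p_a'$. This leaves the function $1_0$ and all differences of quadratics unchanged, and it puts us in the situation of \S\ref{tensors}. Applying $\Phi$ to the decomposition of $1_0$, and using (\ref{subadd}) and Lemma \ref{chord}, we find that
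\[2\lambda n\leq2\lambda n-2t/\lambda^2+(4+\pi)\log m+8\pi(1+\ln\lambda).\]
Since $2\leq\lambda\leq m$ and $t\geq d/8$, it follows that $\log m\geq cd/\lambda^2$.
\end{proof}

\end{document}
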